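\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\hs}{\widehat\sigma}
\newcommand{\hP}{\widehat P}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\Leg}{Leg}

\title[Integrality and convergence in the semilocal moment problem]{On integrality and convergence in the moment problem\\ for any finite set of local factors}
\author{Claude}
\date{Autonomous unpublished manuscript}
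\subjclass[2020]{33C45, 42C05, 47B36, 11B65, 11J86, 30B50}
\keywords{Local factors, orthogonal polynomials, Jacobi matrix, Lambert series, $S$-units}

\begin{document}

\begin{abstract}
We study the orthogonal polynomials and the Jacobi matrix of the measure $|\prod_{v\in S}L_v(\frac12-is)|^2ds$, where $S$ consists of the archimedean place of $\Q$ and of $r$ primes. For $r=1$, Connes, Consani and Moscovici showed that they are given by series in $q=1/p$ with coefficients in $\Z[1/\sqrt2]$. We prove this integrality for every $r$. When $r\geq2$, power series in the $1/p$ cannot suffice, and their place is taken by Dirichlet series in $S$-units. For one prime and degree at least four we find the exact denominator of every coefficient. Finally, for every $r\geq 1$ we determine asymptotically where the series converge. In all large degrees they diverge at the arithmetic point, but meromorphic continuation and an Euler summation both give the correct value.
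\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $S=\{\infty,p_1,\ldots,p_r\}$ be a finite set of places of $\Q$. Connes, Consani and Moscovici \cite{CCM1} showed that the spectral measure of the semilocal scaling operator, in its natural cyclic vector, is a multiple of
\[
d\mu_S(s)=\Big|\Gamma\Big(\frac14+\frac{is}2\Big)\Big|^2\prod_{j=1}^r\big|1-p_j^{-\frac12-is}\big|^{-2}\,ds .
\]
This operator is therefore described by the Jacobi coefficients $a_n$ of $\mu_S$. The characteristic polynomials of its compressions are the monic orthogonal polynomials
\[
P_n(s)=\sum_{0\leq j\leq n/2}(-1)^je_{n,j}\,s^{n-2j}.
\]
The same authors examined the case $r=1$ in \cite{CCM2}. Their main theorem \cite[\S5.3 and \S6.3]{CCM2} states that the $a_n^2$ and the $e_{n,j}$ are given by universal power series in $q=1/p$ with coefficients in the ring $\cR:=\Z[1/\sqrt2]$. It leaves open the case of several primes, which motivates that work, as well as the size of the denominators and the convergence of these series at $q=1/p$. We know of no later work on these three questions.

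We first prove integrality for every finite $S$. The $a_n^2$ and $e_{n,j}$ are obtained from series in $\cR[[x_0,x_1,\ldots]]$, which do not depend on $S$, by substituting for $x_\ell$ the generalized Lambert series
\begin{equation}\label{Lambda}
\Lambda_\ell(\sigma):=\sum_{a>b}\Big(\frac{b^{2\ell}}{a^{2\ell+1}}\Big)^{\sigma}
\end{equation}
and continuing to $\sigma=1$ (Theorem \ref{main}). Here $a,b$ are coprime positive integers composed of primes of $S$. For $r=1$ one has $\Lambda_\ell=q^{2\ell+1}/(1-q^{2\ell+1})$ with $q=p^{-\sigma}$, and one recovers the theorem of \cite{CCM2}. For $r\geq2$ negative powers of the $p_j^{-\sigma}$ appear, and we show that no convergent power series in the $1/p_j$ can give $a_n^2$ (Proposition \ref{nogo}).

Next we determine the universal series modulo $2$, after the appropriate scaling. Let $v$ be the valuation of $\Q(\sqrt2)$ with $v(2)=1$. For a single prime, $n\geq4$, $1\leq j\leq n/2$ and $k\geq1$, we find that the coefficient of $q^k$ in $e_{n,j}$ has valuation exactly
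\begin{equation}\label{exact}
v\Big(\frac{(n-2)!}{(n-2j)!\,(j-1)!}\Big)-2j-k\Big(v\big((2n-4)!\big)-\frac32\Big)
\end{equation}
(Theorem \ref{denominators}). For $n=2,3$ we obtain the exact valuation when $k$ is odd, and only a lower bound when $k$ is even.

Finally we locate the boundary of convergence. For $r=1$ the $q$-series of $a_n^2$ has radius of convergence
\begin{equation}\label{radius}
\frac{\log(32\pi n)+O(1/\log n)}{8n}
\end{equation}
(Theorem \ref{thmradius}). For $r\geq2$ its Dirichlet series has abscissa of convergence $\hs_n+o(1)$, where
\begin{equation}\label{sigmahat}
\hs_n:=\sup\Big\{\sigma>0\ \Big|\ \sinh\Big(\sigma\log\frac ab\Big)\sinh\Big(\frac{\sigma\log a}{2n}\Big)\leq1\ \text{ for some } a>b\Big\}\gg n^{1-1/r}
\end{equation}
and $a,b$ are as in \eqref{Lambda} (Theorem \ref{thmabscissa}). Thus, as soon as $S$ contains a prime, the series diverges at $\sigma=1$ for all large $n$. In particular the evaluation at $q=1/p$ in the theorem of \cite{CCM2} cannot in general be an ordinary summation.

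The paper is organized as follows. In \S\ref{sectortho} we collect what we need on orthogonal polynomials. In \S\ref{sectmoments} we express the moments through the series \eqref{Lambda}, using a theorem of Tijdeman \cite{T}. Integrality and the denominators are treated in \S\ref{sectint}. The decomposition into rank one matrices used there, and the integrality of their entries at odd primes, come from \cite[\S5]{CCM2}. Convergence is studied in \S\ref{sectone} for one prime and in \S\ref{sectseveral} for several, where we use Bohr's classical device of twisting a Dirichlet series by characters.

\section{Moments and orthogonal polynomials}\label{sectortho}

\subsection{The even case}
Consider a linear form on polynomials in $s$ whose moments $c(k)$ vanish for odd $k$. Put
\[
I_n:=\{j\mid 0\leq j\leq n,\ j\equiv n \bmod 2\},\qquad C_n:=\det\big(c(j+k)\big)_{j,k\in I_n},\qquad C_{-1}=C_{-2}:=1 .
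\]
The full Hankel determinant of order $n+1$ is $C_nC_{n-1}$. When the $C_n$ are invertible, the monic orthogonal polynomials exist and satisfy $P_{n+2}=sP_{n+1}-a_n^2P_n$. One has (see \cite[\S2.2]{CCM2})
\begin{equation}\label{rec}
a_n^2=\frac{C_{n-2}\,C_{n+1}}{C_{n-1}\,C_n},\qquad e_{n+2,j+1}=e_{n+1,j+1}+a_n^2\,e_{n,j},
\end{equation}
where $e_{n,0}=1$ and $e_{n,j}=0$ for $2j>n$. By Cramer's rule, $C_{n-2}\,e_{n,j}$ is a polynomial in the moments. Multiplying all the moments by a constant changes neither $a_n^2$ nor $e_{n,j}$.

\begin{lem}\label{pole}
Assume that the moments are holomorphic functions of one parameter and that no $C_m$ vanishes identically. At a point where $C_n=0$ and $C_{n-1}C_{n+1}\neq0$, both $a_n^2$ and $e_{n+2,1}$ have a pole.
\end{lem}
\begin{proof}
Let $H_k^{j}:=\det(c(2j+2l+2m))_{0\leq l,m<k}$, with $c(-2):=0$. Then $C_{2k-2}=H_k^0$ and $C_{2k-1}=H_k^1$. The Desnanot--Jacobi identity
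\[
(H_k^{j+1})^2=H_k^jH_k^{j+2}-H_{k+1}^jH_{k-1}^{j+2},
\]
taken for $j=0$ and $j=-1$, shows that $C_n=C_{n-2}=0$ implies $C_{n-1}=0$. Hence $C_{n-2}\neq0$ at the given point, and $a_n^2$ has a pole by \eqref{rec}. Moreover $e_{n+2,1}-a_n^2=e_{n+1,1}$ is regular there, because $C_{n-1}\neq0$.
\end{proof}

\subsection{The archimedean place}
Let $\mu_\infty$ be the probability measure $(2\pi)^{-3/2}|\Gamma(\frac14+\frac{is}2)|^2ds$. We mark the quantities attached to it by a superscript $0$. By \cite{CCM1} (see also \cite[\S3.1 and \S4.2]{CCM2}),
\begin{equation}\label{fourier}
\int e^{its}\,d\mu_\infty(s)=(\cosh t)^{-1/2},\qquad (a_n^0)^2=(n+\tfrac12)(n+1).
\end{equation}
The $P_m^0$ are Meixner--Pollaczek polynomials, and their recurrence is equivalent to
\begin{equation}\label{gen}
\sum_m P_m^0(s)\frac{t^m}{m!}=(1+t^2)^{-1/4}e^{s\arctan t}.
\end{equation}
We shall use the notation
\[
\alpha_m:=(-4)^{-m}\binom{2m}m,\qquad s_\ell:=i\big(2\ell+\tfrac12\big),\qquad F(\ell,m):=\sum_{k\geq0}8^k\binom\ell k\binom mk\binom{2k}k^{-1},
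\]
\[
\nu_m:=v\big((2m)!\big)=-v(\alpha_m),\qquad \lambda(n,j):=v\Big(\frac{n!}{(n-2j)!\,j!}\Big).
\]
Note that $\nu_m-\nu_{m-1}=1+v(m)$. The orthonormal polynomials of $\mu_\infty$ are $\hP_m=P^0_m/(m!\,|\alpha_m|^{1/2})$. In the next lemma, $(i)$ and the integrality in $(ii)$ at odd primes are in \cite[\S5]{CCM2}.

\begin{lem}\label{arch}
$(i)$ One has $\hP_m(s_\ell)=i^m\eta_\ell(m)$, where $\eta_\ell(m):=|\alpha_m|^{1/2}F(\ell,m)$.

$(ii)$ The number $2^{\nu_m}\alpha_mF(\ell,m)$ is an odd integer.

$(iii)$ For $0\leq j\leq n/2$, the number $4^je^0_{n,j}$ is an integer of valuation $\lambda(n,j)$.
\end{lem}
\begin{proof}
$(i)$ Taking $t=-iz$ in \eqref{gen} gives
\begin{equation}\label{genG}
\cG(z,s):=\sum_m(-i)^m|\alpha_m|^{1/2}\hP_m(s)z^m=(1-z^2)^{-1/4}e^{-is\artanh z}.
\end{equation}
In particular
\[
\cG(z,s_\ell)=(1+z)^\ell(1-z)^{-\ell-\frac12}=\sum_k\binom\ell k(2z)^k(1-z)^{-k-\frac12}.
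\]
The coefficient of $z^m$ in the last sum is $|\alpha_m|F(\ell,m)$.

$(ii)$ Since $(1-z)^{-1/2}\in\Z[\frac12][[z]]$, this coefficient belongs to $\Z[\frac12]$. Since $v(\binom{2k}k)\leq k$, the terms of $F(\ell,m)$ with $k\geq1$ have positive valuation, so that $v(F(\ell,m))=0$.

$(iii)$ Integrality follows from \eqref{rec} and \eqref{fourier}. In the variables $Y=st$ and $T=-t^2/4$, formula \eqref{gen} reads
\[
\sum_{n,j}4^je_{n,j}^0\frac{Y^{n-2j}T^j}{n!}=e^{Y+T}e^{R},\qquad R=\sum_{k\geq2}\frac{4^{k-1}}kT^k+Y\sum_{k\geq1}\frac{4^k}{2k+1}T^k .
\]
One has $R\in2\Z_2[[Y,T]]$, and hence $e^R\in1+2\Z_2[[Y,T]]$, because $v(2^k/k!)\geq1$ for $k\geq1$. It follows that $m!\,j!$ times the coefficient of $Y^mT^j$ in $e^{Y+T}e^R$ lies in $1+2\Z_2$.
\end{proof}

\section{Moments in the semilocal case, Lambert series}\label{sectmoments}

\subsection{The series $\Lambda_\ell$}
Let $\Gamma_+\subset\Q_+^*$ be the group generated by $p_1,\ldots,p_r$. We write its elements in lowest terms as $\gamma=a/b$ and put
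\[
h=h_\gamma:=\log\max(a,b),\qquad \eps=\eps_\gamma:=\log\gamma .
\]
For $\gamma=\prod p_j^{k_j}$ one has $2h=\sum|k_j|\log p_j+|\sum k_j\log p_j|$. Thus $h$ is the restriction to $\Gamma_+\simeq\Z^r$ of a norm on $\R^r$, and $\sum_\gamma e^{-th}<\infty$ for all $t>0$.

Tijdeman \cite{T} deduced from Baker's estimates that there is a constant $\kappa=\kappa(S)>0$ such that $a-b>b/(\log b)^\kappa$ for all integers $a>b\geq3$ of $\Gamma_+$. Consequently
\begin{equation}\label{tijdeman}
\eps_\gamma\gg h_\gamma^{-\kappa}\qquad(\gamma\in\Gamma_+,\ \gamma>1).
\end{equation}
When $S$ is fixed, the implied constants may depend on it.

For real $\sigma>0$ consider the product of Poisson kernels
\begin{equation}\label{poisson}
W_\sigma(s):=\prod_{j=1}^r\frac{1-p_j^{-\sigma}}{|1-p_j^{-\sigma(\frac12+is)}|^2}=\sum_{\gamma\in\Gamma_+}(ab)^{-\sigma/2}\,\gamma^{i\sigma s}.
\end{equation}
It lies between two positive constants, and $\mu_S$ is a multiple of $W_1\mu_\infty$.

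\begin{prop}\label{moments}
$(i)$ For all $N$ and all $\sigma>0$ one has $\sum_\ell(\ell+1)^N\Lambda_\ell(\sigma)<\infty$.

$(ii)$ For every polynomial $f$ and all $\sigma>0$,
\[
\int f\,W_\sigma\,d\mu_\infty=\int f\,d\mu_\infty+\sqrt2\sum_{\ell\geq0}\alpha_\ell\,\Lambda_\ell(\sigma)\big(f(s_\ell)+f(-s_\ell)\big).
\]
\end{prop}
\begin{proof}
$(i)$ By \eqref{tijdeman}, the sum is at most
\[
N!\sum_{\gamma>1}a^{-\sigma}(1-\gamma^{-2\sigma})^{-N-1}\ll_{N,\sigma}\sum_{\gamma>1}e^{-\sigma h}h^{\kappa(N+1)}<\infty .
\]
$(ii)$ For $t>0$ one has $(\cosh t)^{-1/2}=\sqrt2\sum\alpha_\ell e^{its_\ell}$. Applying $f(-i\partial_t)$ to \eqref{fourier} gives
\begin{equation}\label{residues}
\int f(s)e^{its}\,d\mu_\infty=\sqrt2\sum_\ell\alpha_\ell f(s_\ell)\,e^{-(2\ell+\frac12)t}.
\end{equation}
For $\gamma>1$ we use this with $t=\sigma\eps_\gamma$, noting that $(ab)^{-1/2}\gamma^{-2\ell-1/2}=b^{2\ell}/a^{2\ell+1}$. The term of \eqref{poisson} indexed by $\gamma^{-1}$ is obtained by $s\mapsto-s$. The sums over $\gamma$ and $\ell$ can be exchanged by $(i)$.
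\end{proof}

\subsection{The universal series}
Let $x=(x_0,x_1,\ldots)$ be indeterminates. For a ring $K$, let $K[[x]]$ be the ring of arbitrary formal $K$-linear combinations of monomials in the $x_\ell$. Proposition \ref{moments} leads us to the linear form
\[
\cL_x(f):=\int f\,d\mu_\infty+\sqrt2\sum_\ell\alpha_\ell\,x_\ell\big(f(s_\ell)+f(-s_\ell)\big)\in\R[[x]].
\]
Its determinants $C_n$ have non-zero constant terms. We can thus regard
\[
\Theta_n:=C_n/C_n^0,\qquad a_n^2,\qquad e_{n,j}
\]
as elements of $\R[[x]]$. We call them the \emph{universal series}. They do not depend on $S$.

The numbers $a^{2\ell+1}/b^{2\ell}=a\gamma^{2\ell}$ in \eqref{Lambda} are at least $2$, and only finitely many pairs $(\gamma,\ell)$ give a value below a given bound. Hence the substitution $x_\ell=\Lambda_\ell(\sigma)$ is a well defined ring homomorphism from $K[[x]]$ to the formal Dirichlet series $\sum_{\gamma\in\Gamma_+,\,\gamma\geq1}c_\gamma\gamma^{-\sigma}$ with $c_\gamma\in K$ and with finitely many terms in each bounded range of $\gamma$. We call the image of a universal series its \emph{Dirichlet series}. For $r=1$ it is the $q$-series of \cite{CCM2}, with $q=p^{-\sigma}$.

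\section{Proof of integrality}\label{sectint}

\subsection{The matrices $\cA_n$}
We view $\eta_\ell$ as a vector with components indexed by $I_n$ and put
\begin{equation}\label{An}
\cA_n:=(-1)^n\,2\sqrt2\sum_\ell\alpha_\ell\,x_\ell\,|\eta_\ell\rangle\langle\eta_\ell| .
\end{equation}
The variables adapted to the prime $2$ are
\[
u_\ell:=2^{\frac32-\nu_\ell}x_\ell,\qquad U:=\sum_\ell u_\ell .
\]

\begin{prop}\label{matrix}
$(i)$ One has $\Theta_n=\det(1+\cA_n)$.

$(ii)$ The matrix $\cA_n$ is similar to $(2^{-\nu_j}L_{jk})_{j,k\in I_n}$, where each $L_{jk}$ is a linear form in the $u_\ell$ all of whose coefficients are odd integers.
\end{prop}
\begin{proof}
$(i)$ The $\hP_j$, $j\in I_n$, are obtained from the $s^j$, $j\in I_n$, by a triangular change of basis. Thus $\Theta_n=\det(\cL_x(\hP_j\hP_k))$. By Lemma \ref{arch} $(i)$,
\[
\cL_x(\hP_j\hP_k)=\delta_{jk}+i^{j+k}\,2\sqrt2\sum_\ell\alpha_\ell x_\ell\,\eta_\ell(j)\eta_\ell(k).
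\]
Conjugation by the diagonal matrix of signs $i^{j-n}$ turns this matrix into $1+\cA_n$.

$(ii)$ Conjugate $\cA_n$ by the diagonal matrix $(|\alpha_j|^{1/2})$. Since $F$ is symmetric and $(-1)^n|\alpha_j|=\alpha_j$, the entries become
\[
2\sqrt2\sum_\ell x_\ell\,\big(\alpha_jF(\ell,j)\big)\big(\alpha_\ell F(k,\ell)\big).
\]
Lemma \ref{arch} $(ii)$ applies to both factors.
\end{proof}

\subsection{Integrality and congruences modulo $2$}
For a series $f$ in the $u_\ell$, let $f^+$ be $f$ minus its constant term, and let $f^{[n]}(u):=f(2^{\nu_n}u)$. The congruences below are taken modulo $2\Z[[u]]$.

\begin{thm}\label{universal}
$(i)$ The universal series $\Theta_n$, $a_n^2$ and $e_{n,j}$ belong to $\cR[[x]]$.

$(ii)$ For all $n\geq0$ and $0\leq j\leq n/2$,
\[
(4a_n^2)^{[n]}\equiv\frac U{1-U},\qquad 2^{2j+2-\lambda(n,j)}\,(e^+_{n+2,j+1})^{[n]}\equiv\frac U{1-U}.
\]
\end{thm}
\begin{proof}
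$(i)$ By Proposition \ref{matrix}, $\Theta_n$ belongs to $\cR[[x]]$ and has constant term $1$. The assertion then follows from \eqref{rec}, which gives
\begin{equation}\label{anTheta}
4a_n^2=(2n+1)(2n+2)\,\frac{\Theta_{n-2}\,\Theta_{n+1}}{\Theta_{n-1}\,\Theta_n}.
\end{equation}

$(ii)$ One has $\Theta_m^{[n]}=\det(\delta_{jk}+2^{\nu_n-\nu_j}L_{jk})_{j,k\in I_m}$ and $L_{jk}\equiv U$. The sequence $\nu_j$ is strictly increasing, so the rows with $j<n$ are congruent to the corresponding rows of the identity matrix. For $m=n+1$ we first multiply the last row by $2^{\nu_{n+1}-\nu_n}$. We obtain
\[
\Theta_m^{[n]}\equiv1\quad(m<n),\qquad\Theta_n^{[n]}\equiv1-U,\qquad 2^{\nu_{n+1}-\nu_n}\,\Theta_{n+1}^{[n]}\equiv U .
\]
Since $(2n+1)(2n+2)$ is an odd multiple of $2^{\nu_{n+1}-\nu_n}$, the first congruence follows from \eqref{anTheta}.

We prove the second one by induction on $n$. With $E_{n,j}:=4^je_{n,j}$, the recurrence \eqref{rec} gives
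\begin{equation}\label{three}
E^+_{n+2,j+1}=(4a_n^2)^+E^0_{n,j}+E^+_{n+1,j+1}+4a_n^2\,E^+_{n,j}.
\end{equation}
Apply $f\mapsto2^{-\lambda(n,j)}f^{[n]}$. By Lemma \ref{arch} $(iii)$ the first term on the right becomes congruent to $U/(1-U)$. We show that the other two become congruent to $0$.

The second term vanishes unless $2j\leq n-1$. In that case $(E^+_{n+1,j+1})^{[n-1]}$ is divisible by $2^{\lambda(n-1,j)}$, by induction. It has no constant term, so passing from $[n-1]$ to $[n]$ gains a factor $2^{\nu_n-\nu_{n-1}}$. This suffices, because
\[
\lambda(n-1,j)+\nu_n-\nu_{n-1}=\lambda(n,j)+v(n-2j)+1 .
\]
The third term vanishes unless $j\geq1$. In that case the same argument applies, because $(4a_n^2)^{[n]}\in\Z[[u]]$ and
\[
\lambda(n-2,j-1)+\nu_n-\nu_{n-2}=\lambda(n,j)+v(j)+2 .\qedhere
\]
\end{proof}

In terms of the original variables, let $d\geq1$ and $1\leq j\leq n/2$. The coefficient of $x_{\ell_1}\cdots x_{\ell_d}$ in $e_{n,j}$ has valuation at least
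\begin{equation}\label{monomial}
\lambda(n-2,j-1)-2j-d\big(\nu_{n-2}-\tfrac32\big)-\sum_{i}\nu_{\ell_i}.
\end{equation}
Equality holds if and only if the number of distinct orderings of $(\ell_1,\ldots,\ell_d)$ is odd. The same statement, with $j=1$, holds for $a_{n-2}^2$.

\subsection{Exact denominators for a single prime}

\begin{thm}\label{denominators}
Let $S=\{\infty,p\}$ and $k\geq1$.

$(i)$ For $n\geq4$ and $1\leq j\leq n/2$, the coefficient of $q^k$ in $e_{n,j}$ has valuation \eqref{exact}.

$(ii)$ For $n\geq2$, the coefficient of $q^k$ in $a_n^2$ has valuation $-2-k(\nu_n-\frac32)$.

$(iii)$ For $n=2,3$, the coefficients of $q^k$ in $e_{n,1}$ and in $a_{n-2}^2$ have valuation at least $\frac32-n-v((k-1)!)$, with equality when $k$ is odd.
\end{thm}
\begin{proof}
Under $x_\ell=q^{2\ell+1}/(1-q^{2\ell+1})$, a monomial $x_{\ell_1}\cdots x_{\ell_d}$ becomes a series with integer coefficients. It contributes to $q^k$ only if $2\sum\ell_i\leq k-d$, and then
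\[
\sum\nu_{\ell_i}\leq v\big((k-d)!\big)\leq k-d .
\]
If $n\geq4$, then $\nu_{n-2}-\frac32>1$. Among the contributing monomials, \eqref{monomial} is therefore minimal only for $x_0^k$. This monomial contributes with multiplicity one, and \eqref{monomial} is exact for it. This proves $(i)$ and $(ii)$.

If $n=2,3$, then $\nu_{n-2}=n-2<\frac32$, and \eqref{monomial} is at least the bound stated in $(iii)$. For $k=2\ell+1$ this bound is attained by $x_\ell$ alone.
\end{proof}

For instance, the denominators in $a_2^2$ are $8\sqrt2,\ 32,\ 64\sqrt2,\ 256,\ldots$ and those in $a_3^2$ are $16\sqrt2,\ 128,\ 512\sqrt2,\ 4096,\ldots$ This agrees with the expansions of $-i\,d_n=a_n^2-a_{n-1}^2-2n-\frac12$ computed in \cite[\S7]{CCM2}.

\subsection{The orthogonal polynomials of $\mu_S$}
We can now state the integrality theorem for arbitrary $S$, together with two ways of evaluating the series.

\begin{thm}\label{main}
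Let $S$ be any finite set of places of $\Q$ containing $\infty$.

$(i)$ The Dirichlet series of $\Theta_n$, $a_n^2$ and $e_{n,j}$ have coefficients in $\Z[1/\sqrt2]$.

$(ii)$ The Dirichlet series of $\Theta_n$ and of $\Theta_{n-2}\,e_{n,j}$ converge absolutely for $\Re\sigma>0$. Those of $a_n^2$ and $e_{n,j}$ converge absolutely for large $\Re\sigma$ and extend meromorphically to $\Re\sigma>0$. The extensions have no real pole, and their values at $\sigma=1$ are the numbers $a_n^2$ and $e_{n,j}$ of $\mu_S$.

$(iii)$ Let $f$ be the universal series $a_n^2$ or $e_{n,j}$. Its homogeneous part of degree $k$ converges absolutely at $x_\ell=\Lambda_\ell(1)$, to a number $f_k$. Let $N\geq2$ be a power of $2$ such that $N^{-1}\leq W_1\leq N$. Then the value of $f$ for $\mu_S$ is the sum of the geometrically convergent series
\[
f_0+\sum_{m\geq1}N^{-m}\sum_{k=1}^m\binom{m-1}{k-1}(N-1)^{m-k}f_k .
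\]
\end{thm}
\begin{proof}
$(i)$ This follows from Theorem \ref{universal} $(i)$.

$(ii)$ By Proposition \ref{moments} $(i)$, the Dirichlet series of any polynomial in the moments converges absolutely for $\Re\sigma>0$. This applies to $\Theta_n$ and to $\Theta_{n-2}e_{n,j}$. The sum of the absolute values of the terms of $\Theta_n-1$ tends to $0$ as $\sigma\to+\infty$, so the series of $1/\Theta_n$ converges absolutely for large $\Re\sigma$. For real $\sigma>0$ the moments are those of the positive measure $W_\sigma\mu_\infty$, by Proposition \ref{moments} $(ii)$. Hence $\Theta_n(\sigma)>0$, and the values at $\sigma=1$ are as stated.

$(iii)$ The series $f$ is a rational function of finitely many moments. Its homogeneous parts are therefore polynomials in the linear forms $c(m)-c^0(m)$, and converge absolutely. Moreover $\sum f_kz^k$ is the Taylor series of the value of $f$ for the measure $(1+z(W_1-1))\mu_\infty$. Put $z=\zeta/(N-(N-1)\zeta)$. This measure becomes a multiple of
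\[
\big(1-\zeta(1-W_1/N)\big)\,\mu_\infty .
\]
For $|\zeta|<(1-N^{-2})^{-1}$ this density has positive real part, so its Hankel matrices are invertible and the value of $f$ is holomorphic in $\zeta$. The displayed series is its Taylor series in $\zeta$, taken at $\zeta=1$.
\end{proof}

The literal analogue of the theorem of \cite{CCM2}, with power series in the $1/p_j$, is false.

\begin{prop}\label{nogo}
Let $r\geq2$ and $n\geq0$. There is no function, differentiable at the origin of $\R^r$, whose value at $(1/p_1,\ldots,1/p_r)$ is the number $a_n^2$ of $\mu_S$ for all large primes $p_1<\cdots<p_r$.
\end{prop}
\begin{proof}
Fix $0<\rho<1$. By the prime number theorem we can let $p_1\to\infty$ with $p_1/p_2\to\rho$, and with $p_j>p_1^2$ for $j\geq3$. Every derivative of $(\cosh t)^{-1/2}$ is $O(e^{-|t|/2})$. By \eqref{poisson}, the elements $\gamma=a/b>1$ and $\gamma^{-1}$ thus contribute $O(1/a)$ to a given moment, uniformly in $S$. Apart from $\gamma=p_1,\ p_2,\ p_2/p_1$ one has $a\geq p_1^2$, and these other terms contribute in all
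\[
\ll p_1^{-3/2}\sum_\gamma(ab)^{-1/8}\ll_r p_1^{-3/2}.
\]
Let $\beta_\ell$ be the coefficient of $x_\ell$ in the universal series $a_n^2$. Expanding $a_n^2$ to first order in the moments, we get
\[
p_1\big(a_n^2-(a_n^0)^2\big)\longrightarrow\beta_0(1+\rho)+\sum_{\ell\geq0}\beta_\ell\,\rho^{2\ell+1}.
\]
Differentiability at the origin would make this limit an affine function of $\rho$. But $\beta_1\neq0$ by Theorem \ref{universal} $(ii)$.
\end{proof}

\section{The case of a single prime, radius of convergence}\label{sectone}

We begin with a general remark. For a sum $\cA=\sum t_\iota|\xi_\iota\rangle\langle\xi_\iota|$, the Cauchy--Binet formula gives
\begin{equation}\label{binet}
\det(1+\cA)=\sum_{J\ \mathrm{finite}}\ \prod_{\iota\in J}t_\iota\ \det\big(\langle\xi_\iota|\xi_{\iota'}\rangle\big)_{\iota,\iota'\in J},
\end{equation}
and the terms with $|J|=k$ add up to $\Tr\wedge^k\cA$. Gram determinants are non-negative. Hence \eqref{binet} is dominated term by term by the same expansion for the positive matrix $\cB=\sum|t_\iota|\,|\xi_\iota\rangle\langle\xi_\iota|$. Since $\Tr\wedge^k\cB\leq(\Tr\wedge^2\cB)(\Tr\wedge^{k-2}\cB)$ for $k\geq 2$, we get
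\begin{equation}\label{second}
|\det(1+\cA)-1-\Tr\cA|\leq e^{\Tr\cB}\,\Tr\wedge^2\cB .
\end{equation}

In the rest of this section $x_\ell=q^{2\ell+1}/(1-q^{2\ell+1})$.

\begin{prop}\label{sine}
As $n\to\infty$ one has, uniformly for $|q|\leq(\log n+6)/(8n)$ and $m\in\{n-1,n,n+1\}$,
\[
\Theta_m(q)=1+(-1)^m\,\frac{\sin(4nq)}{\sqrt{8\pi n}}+O\Big(\frac1{\log n}\Big).
\]
\end{prop}
\begin{proof}
Put $y:=4nq$ and $\rho:=\frac12\log n+3$, so that $|y|\leq\rho$. Write $F(\ell,j)=\frac{8^\ell\,\ell!}{(2\ell)!}\,\varphi_\ell(j)$. Then
\[
\varphi_\ell(j)=\sum_{d=0}^\ell\frac{(2\ell)!}{8^d\,d!\,(2\ell-2d)!}\ j(j-1)\cdots(j-\ell+d+1).
\]
The fraction equals $1$ for $d=0$ and is always at most $\binom\ell d\ell^d$. Hence
\begin{equation}\label{phi}
\max(j-\ell,0)^\ell\leq\varphi_\ell(j)\leq(j+\ell)^\ell .
\end{equation}
Formula \eqref{An} becomes $\cA_m=(-1)^m\sum t_\ell|\xi_\ell\rangle\langle\xi_\ell|$, where
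\[
\xi_\ell(j)=|\alpha_j|^{1/2}\,\frac{\varphi_\ell(j)}{n^\ell},\qquad t_\ell=\frac{(-1)^\ell\,y^{2\ell+1}}{\sqrt2\,n\,(2\ell)!\,(1-q^{2\ell+1})}.
\]
Note that $\sum|t_\ell|\ll\rho e^\rho/n\ll n^{-1/2}\log n$, and that $|\alpha_j|=(\pi j)^{-1/2}+O(j^{-3/2})$ for $j\geq 1$.

For $\ell>\log^2n$, \eqref{phi} gives
\[
|t_\ell|\,\|\xi_\ell\|^2\ll\Big(\frac{e\rho}{2\ell}\Big(1+\frac{\ell+1}n\Big)\Big)^{2\ell}\ll4^{-\ell},
\]
so these indices contribute $O(1/n)$ to the traces below. For $\ell\leq\log^2n$ and $j\leq n+1$, it gives $\varphi_\ell(j)/n^\ell=(j/n)^\ell+O(\ell^2/n)$. Comparing a monotone sum with an integral, we obtain for $\ell,\ell'\leq\log^2n$
\begin{equation}\label{gram}
\langle\xi_\ell|\xi_{\ell'}\rangle=\frac12\int_0^n\frac{(t/n)^{\ell+\ell'}}{\sqrt{\pi t}}\,dt+O(1)=\frac{\sqrt{n/\pi}}{2\ell+2\ell'+1}+O(1).
\end{equation}
It follows that
\[
(-1)^m\Tr\cA_m=\frac1{\sqrt{2\pi n}}\sum_{\ell\geq0}\frac{(-1)^\ell y^{2\ell+1}}{(2\ell+1)!}\,\frac{2\ell+1}{4\ell+1}+O(n^{-1/2}\log n).
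\]
Since $\frac{2\ell+1}{4\ell+1}=\frac12+\frac1{8\ell+2}$, the sum equals $\frac12\sin y+O(e^\rho/\rho)$. This gives the stated main term, with an error $O(1/\log n)$.

It remains to bound the right hand side of \eqref{second}. The same computation gives $\Tr\cB\ll1$. By \eqref{gram},
\[
\|\xi_\ell\|^2\|\xi_{\ell'}\|^2-\langle\xi_\ell|\xi_{\ell'}\rangle^2=\frac{4n\,(\ell-\ell')^2}{\pi(4\ell+1)(4\ell'+1)(2\ell+2\ell'+1)^2}+O(\sqrt n).
\]
The error term contributes $O(n^{-1/2}\log^2n)$ to $\Tr\wedge^2\cB$. For the main term put $k=2\ell+1$, $k'=2\ell'+1$ and use $\sum_{k+k'=M}\binom Mk(k-k')^2=M2^M$. Its contribution is
\[
\ll\frac1n\sum_{k,k'\geq1}\frac{\rho^{k+k'}}{k!\,k'!}\,\frac{(k-k')^2}{(k+k')^2}\leq\frac1n\sum_{M\geq1}\frac{(2\rho)^M}{M\cdot M!}\ll\frac{e^{2\rho}}{n\rho}\ll\frac1{\log n}.\qedhere
\]
\end{proof}

We say that the series of $P_n$ converges at a point when the series of all its coefficients do.

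\begin{thm}\label{thmradius}
As $n\to\infty$, the radii of convergence of the $q$-series of $a_n^2$ and of $P_{n+2}$ are both of the form \eqref{radius}. In particular, for every prime $p$, these series diverge at $q=1/p$ for all large $n$.
\end{thm}
\begin{proof}
Let $L:=\frac12\log(32\pi n)$, so that $e^L=2\sqrt{8\pi n}$ and $L<\frac12\log n+\frac52$. Let $K$ be a large constant. If $|4nq|\leq L-K/\log n$, then $|\sin(4nq)|\leq e^{-K/\log n}\sqrt{8\pi n}$. By Proposition \ref{sine}, $\Theta_{n-1}\Theta_n$ does not vanish in this disc, so $a_n^2$ and the coefficients of $P_{n+2}$ are holomorphic there.

Now put $4nq=iL-(-1)^n\frac\pi2+w$ with $|w|\leq K/\log n$. Then $|4nq|=L+O(1/\log n)$, and Proposition \ref{sine} gives
\[
\Theta_n=1-e^{-iw}+O(1/\log n),\qquad\Theta_{n\pm1}=1+e^{-iw}+O(1/\log n),
\]
with implied constants independent of $K$ in these last two formulas. By Rouch\'e's theorem $\Theta_n$ has a zero in this small disc, while $\Theta_{n\pm1}$ have none. By Lemma \ref{pole}, this zero is a pole of $a_n^2$ and of $e_{n+2,1}$.
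\end{proof}

For large $p$, the passage from convergence to divergence at $q=1/p$ thus occurs at $n\sim\frac18\,p\log p$.

\section{The case of several primes, abscissa of convergence}\label{sectseveral}

We now fix $S$ with $r\geq2$, and take $n$ large in terms of $S$. By \eqref{Lambda} and \eqref{An},
\begin{equation}\label{Asum}
\cA_m(\sigma)=(-1)^m\sum_{\gamma>1}a^{-\sigma}\,\cT_m(-\gamma^{-2\sigma}),\qquad\cT_m(z):=2\sqrt2\sum_\ell|\alpha_\ell|\,z^\ell\,|\eta_\ell\rangle\langle\eta_\ell|,
\end{equation}
where the matrices are indexed by $I_m$. We shall find a vertical translation of $\sigma$ after which a single $\gamma$ dominates this sum. We use the decreasing function
\[
g(t):=\log\Big(1+\frac2{e^t-1}\Big)=\artanh\frac1{\cosh t}\qquad(t>0),
\]
which satisfies $\sinh g(t)=-g'(t)=1/\sinh t$.

\subsection{The matrices $\cT_m(z)$}
We need two classical inequalities for a polynomial $Q$ of degree at most $d$ (see \cite{BE}). Schur's inequality states that $\max_{[-1,1]}|Q|\leq(d+1)\max_{[-1,1]}\sqrt{1-X^2}\,|Q(X)|$. Bernstein's inequality states that $|Q(\frac12(\omega+\omega^{-1}))|\leq|\omega|^d\max_{[-1,1]}|Q|$ for $|\omega|\geq1$.

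\begin{lem}\label{Tbounds}
Let $t>0$, $|\phi|\leq\pi$ and $m\geq1$.

$(i)$ One has $\|\cT_m(e^{-2t+i\phi})\|\leq6(m+1)^2(1-e^{-2t})^{-1/2}\exp\big(2m\cos(\phi/2)\,g(t)\big)$.

$(ii)$ One has $\|\cT_m(e^{-2t})\|\geq e^{2mg(t)}/(2m)$.
\end{lem}
\begin{proof}
$(i)$ Let $j,k\in I_m$. Differentiating \eqref{fourier} shows that
\[
\int\hP_j\hP_k\,e^{i\tau s}\,d\mu_\infty=(\cosh\tau)^{-1/2}Q_{jk}(\tanh\tau)\qquad(\tau\in\R),
\]
where $Q_{jk}$ is a polynomial of degree at most $2m$. The integral has modulus at most $1$. By Schur's inequality, $|Q_{jk}|\leq2m+1$ on $[-1,1]$. Comparison with \eqref{residues} gives
\[
\cT_m(z)_{jk}=i^{-j-k}\,2\sqrt2\,(1-z)^{-1/2}\,Q_{jk}\Big(\frac{1+z}{1-z}\Big),
\]
first for $z=-e^{-2\tau}$ with $\tau>0$, and then for $|z|<1$ by analytic continuation. For $z=e^{-2t+i\phi}$ take $\sqrt z=e^{-t+i\phi/2}$ and $\omega=(1+\sqrt z)/(1-\sqrt z)$. Then $\frac{1+z}{1-z}=\frac12(\omega+\omega^{-1})$, and by the convexity of $\artanh$ on $[0,1)$,
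\[
0\leq\log|\omega|=\artanh\frac{\cos(\phi/2)}{\cosh t}\leq\cos(\phi/2)\,g(t).
\]
Bernstein's inequality now bounds every entry, and $(i)$ follows.

$(ii)$ We compute the last diagonal entry. By \eqref{fourier} and \eqref{genG}, with $X=\tanh\tau$ and $z,w$ small,
\[
\int\cG(z,s)\,\cG(-w,s)\,e^{i\tau s}\,d\mu_\infty=(\cosh\tau)^{-1/2}\big(1+Xw-z(w+X)\big)^{-1/2}.
\]
The coefficient of $z^mw^m$ gives
\[
Q_{mm}(X)={}_2F_1(-m,m+\tfrac12;1;X^2)=\Leg_{2m}\big(\sqrt{1-X^2}\big),
\]
where $\Leg_k$ is the Legendre polynomial. (This formula is familiar from the theory of squeezed states; see \cite{V}.) For $z=e^{-2t}$ one has $\frac{1+z}{1-z}=\cosh g$, where $g=g(t)$. Put $y_k:=k\,i^{-k}\Leg_k(i\sinh g)$. The Legendre recurrence gives
\[
y_1=\sinh g,\qquad y_2\geq\cosh2g,\qquad y_{k+1}\geq2y_k\sinh g+y_{k-1}\quad(k\geq2).
\]
By induction $y_k\geq\frac12(e^{kg}+(-1)^ke^{-kg})$. Thus $|Q_{mm}(\cosh g)|\geq e^{2mg}/(4m)$, which gives $(ii)$.
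\end{proof}

\subsection{Critical $S$-units}
For $\gamma>1$ consider the decreasing function
\[
\Phi_\gamma(\sigma):=2n\,g(\sigma\eps_\gamma)-\sigma h_\gamma .
\]
The condition in \eqref{sigmahat} is equivalent to $\Phi_\gamma(\sigma)\geq0$. We write $\hs=\hs_n$, and we call $\gamma>1$ \emph{critical} if $\hs h\leq4n\,g(\hs\eps)$.

\begin{lem}\label{critical}
$(i)$ One has $n^{1-1/r}\ll\hs<\infty$. Moreover $\Phi_\gamma(\hs)\leq0$ for all $\gamma>1$, with equality for some $\gamma_*=a_*/b_*$.

$(ii)$ There is $\delta=\delta(S)>0$ such that every critical $\gamma$, and in particular $\gamma_*$, satisfies
\[
\eps\ll n^{-1/2}\log n,\qquad n^\delta\ll h\ll (n\log n)/\hs\ll n^{1/2}\log n .
\]
The number of critical elements is $O(\log^2n)$.

$(iii)$ There is a unitary character $\chi$ of $\Gamma_+$ such that $\chi(a_*)=-(-1)^n$, $\chi(b_*)=i$, and $|\arg(-\chi(\gamma)^2)|>(\log n)^{-3}$ for every critical $\gamma\neq\gamma_*$.
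\end{lem}
\begin{proof}
$(i)$ Let $H=n^{1/r}$. There are $\gg H^r$ integers of $\Gamma_+$ below $e^H$. By the box principle, the quotient of two of them is an element $\gamma>1$ with $h\leq H$ and $\eps\ll H^{1-r}$. It satisfies the condition in \eqref{sigmahat} when $\sigma$ is a small multiple of $n^{1-1/r}$.

Next suppose that $\sigma\geq1$ and $\sigma h\leq4n\,g(\sigma\eps)$. By \eqref{tijdeman}, $g(\sigma\eps)\ll\log(2+h)$. This forces $h\ll n\log n$, and hence $g(\sigma\eps)\ll\log n$. We also have $\log2\leq\sigma h\leq8n/(e^{\sigma\eps}-1)$. Therefore
\begin{equation}\label{apriori}
\sigma h\ll n\log n,\qquad\sigma\eps\ll\log n .
\end{equation}
In particular only finitely many $\gamma$ satisfy $\Phi_\gamma(1)\geq0$, and $\hs$ is the largest of the zeros of these $\Phi_\gamma$.

$(ii)$ The upper bounds follow from \eqref{apriori} and $\hs\gg n^{1/2}$. The lower bound for $h$ then follows from \eqref{tijdeman}. Both $h$ and $\eps$ lie between two fixed powers of $n$. It is thus enough to bound by a constant the number of critical elements with $H\leq h<2H$ and $E\leq\eps<2E$, for arbitrary $H,E$. Let $\gamma<\gamma'$ be two of them. Then $\gamma''=\gamma'/\gamma$ satisfies $0<\eps_{\gamma''}<\eps_\gamma$, so that
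\[
\hs\,h_{\gamma''}\geq2n\,g(\hs\eps_{\gamma''})\geq2n\,g(\hs\eps_\gamma)\geq\hs H/2 .
\]
For the norm $h$, these elements are therefore $H/2$-separated points of a ball of radius $2H$ in $\R^r$. There are at most $9^r$ of them.

$(iii)$ By $(ii)$, $\gamma_*$ is close to $1$, so $b_*>1$. The coprime integers $a_*,b_*$ thus generate a free subgroup $\Gamma_*$ of rank two. The characters with the prescribed values at $a_*,b_*$ form a coset of the annihilator of $\Gamma_*$. We choose $\chi$ at random in this coset, according to Haar measure.

Let $\gamma\neq\gamma_*$ be critical, and let $d\leq\infty$ be the order of $\gamma^2$ modulo $\Gamma_*$. We claim that $d>\log^3n$. Otherwise write $\gamma^{2d}=a_*^{\,l}\gamma_*^{\,j}$. The exponent of a prime dividing $b_*$ shows that $|j|\log2\leq2dh_\gamma$. By $(ii)$,
\[
|l|\,h_{\gamma_*}\leq2d\,\eps_\gamma+|j|\,\eps_{\gamma_*}\ll\log^5n,
\]
and so $l=0$. The element $\gamma_*$ is not a proper power in $\Gamma_+$, because $\Phi_{\gamma^k}(\sigma)=\Phi_\gamma(k\sigma)$ and $\hs$ is maximal. Hence $\gamma=\gamma_*^k$ with $k\geq2$. But then
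\[
\hs h_\gamma\geq2\hs h_{\gamma_*}=4n\,g(\hs\eps_{\gamma_*})>4n\,g(\hs\eps_\gamma),
\]
and $\gamma$ is not critical. This proves the claim.

The number $\chi(\gamma)^2$ is uniformly distributed on a coset of the $d$-th roots of unity, or on the circle if $d=\infty$. The probability that $|\arg(-\chi(\gamma)^2)|\leq(\log n)^{-3}$ is therefore at most $2(\log n)^{-3}$. By $(ii)$, the sum of these probabilities is less than $1$.
\end{proof}

\begin{lem}\label{terms}
For $\gamma>1$, $1\leq m\leq n+1$, $|\phi|\leq\pi$ and real $\sigma$ with $|\sigma-\hs|\leq1$, one has
\[
a^{-\sigma}\|\cT_m(e^{i\phi}\gamma^{-2\sigma})\|\leq\exp\big(-\hs h+2n\cos(\phi/2)\,g(\hs\eps)+O(h\log n)\big).
\]
The right hand side is at most $\exp(-n^{1/3}h)$ if $\gamma$ is not critical, or if $|\phi|\geq\frac12(\log n)^{-3}$.
\end{lem}
\begin{proof}
We apply Lemma \ref{Tbounds} $(i)$. By \eqref{tijdeman}, the logarithm of its prefactor and the extra term $2g(\sigma\eps)$ arising when $m=n+1$ are $O(h\log n)$. So is $|\sigma-\hs|h$. With $t=\hs\eps$, it remains to bound $n$ times
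\[
g(\sigma\eps)-g(t)\leq\eps/\sinh(t-\eps).
\]
If $t\geq2\log n$, then $t-\eps\geq\log n$, and the right hand side is $\ll\eps/n\leq h/n$. Otherwise $\eps\leq\min(1,t/2)$. Using $t\coth t\leq1+t$, $g(t)\geq1/\cosh t$ and $\Phi_\gamma(\hs)\leq0$, we get
\[
\frac\eps{\sinh(t-\eps)}\ll\frac t{\hs\sinh t}\leq\frac{(1+t)\,g(t)}{\hs}\leq\frac{(1+t)\,h}{2n}\ll\frac{h\log n}n .
\]
This proves the inequality. Its exponent is at most $-\frac12\hs h+O(h\log n)$ if $\gamma$ is not critical, and it is always at most $-(1-\cos(\phi/2))\hs h+O(h\log n)$. The last assertion follows since $\hs\gg n^{1/2}$.
\end{proof}

\subsection{The abscissa of $a_n^2$ and of $P_{n+2}$}

\begin{thm}\label{thmabscissa}
Let $S$ contain $r\geq2$ primes. As $n\to\infty$, the abscissas of convergence and of absolute convergence of the Dirichlet series of $a_n^2$ and of $P_{n+2}$ are all of the form $\hs_n+o(1)$. For some $\delta=\delta(S)>0$ one has
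\[
n^{1-1/r}\ll\hs_n\ll n^{1-\delta}\log n .
\]
In particular these series diverge at $\sigma=1$ for all large $n$.
\end{thm}
\begin{proof}
The bounds for $\hs$ follow from Lemma \ref{critical} $(i)$ and $(ii)$.

\emph{Convergence.} Fix $0<\theta\leq1$, and let $\sigma=\hs+\theta$ and $m\in\{n-1,n\}$. For critical $\gamma$, Lemma \ref{Tbounds} $(i)$ gives
\[
a^{-\sigma}\|\cT_m(\gamma^{-2\sigma})\|\leq n^{O(1)}e^{\Phi_\gamma(\sigma)}\leq n^{O(1)}e^{-\theta h},
\]
and $h\gg n^\delta$. The other $\gamma$ are covered by Lemma \ref{terms}. Hence $\tau:=\sum_{\gamma>1}a^{-\sigma}\Tr\cT_m(\gamma^{-2\sigma})$ tends to $0$. By \eqref{binet}, the absolute values of the terms of the Dirichlet series of $\Theta_m-1$ add up to at most $e^\tau-1<1$. The series of $1/\Theta_m$, and with them those of $a_n^2$ and $P_{n+2}$, thus converge absolutely at $\hs+\theta$ for large $n$.

A Dirichlet series is holomorphic to the right of its abscissa of convergence. By Lemma \ref{pole}, it therefore remains to find a point of real part $\hs+o(1)$ at which $\Theta_n=0$ and $\Theta_{n-1}\Theta_{n+1}\neq0$.

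\emph{The dominant term.} From now on $m\in\{n-1,n,n+1\}$. Put $\cB_m(\sigma):=a_*^{-\sigma}\cT_m(\gamma_*^{-2\sigma})$ and $\Phi:=\Phi_{\gamma_*}$. For real $\sigma\geq1$ the matrix $\cB_m(\sigma)$ is positive, and Lemma \ref{Tbounds} gives
\[
\log\|\cB_n(\sigma)\|=\Phi(\sigma)+O(\log n).
\]
Moreover $\Phi(\hs)=0$ and $h_{\gamma_*}\leq-\Phi'(\sigma)\leq h_{\gamma_*}+2n/\sigma\ll n$. Since $h_{\gamma_*}\gg n^\delta$, there is a real $\sigma_*=\hs+o(1)$ such that $\cB:=\cB_n(\sigma_*)$ has norm $1$, and then $\Phi(\sigma_*)=O(\log n)$.

By Lemma \ref{Tbounds} $(i)$ there is $K=K(S)>0$ such that $\|\cB_m(\sigma_*+w)\|\leq n^K$ for complex $|w|\leq1/n$. Let $\vartheta:=n^{-K-4}$ and $\cB':=-\partial_\sigma\cB_n(\sigma_*)$. Cauchy's estimates give $\|\cB'\|\leq n^{K+1}$ and, for $|w|\leq2\vartheta$,
\begin{equation}\label{taylor}
\cB_{n\pm1}(\sigma_*+w)=\cB_{n\pm1}(\sigma_*)+o(1),\qquad\cB_n(\sigma_*+w)=\cB-w\cB'+O(\vartheta/n^2).
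\end{equation}
Differentiating the series for $\cB_n$ term by term shows that $\cB'\geq h_{\gamma_*}\cB\geq\cB$.

\emph{The twisted determinants.} With $\chi$ as in Lemma \ref{critical} $(iii)$, put
\[
\cA_m^\chi(\sigma):=(-1)^m\sum_{\gamma>1}\chi(a)\,a^{-\sigma}\,\cT_m\big(-\chi(\gamma)^2\gamma^{-2\sigma}\big),\qquad\Theta_m^\chi:=\det(1+\cA_m^\chi).
\]
Let $\sigma=\sigma_*+w$ with $|w|\leq2\vartheta$. For critical $\gamma$ the argument of $\gamma^{-2\sigma}$ is $O(\vartheta)$. Hence the last assertion of Lemma \ref{terms} applies to all $\gamma\neq\gamma_*$, and
\begin{equation}\label{twist}
\cA_m^\chi(\sigma)=-(-1)^{m+n}\,\cB_m(\sigma)+O\big(2^{-n^{1/3}}\big).
\end{equation}
Since $1+\cB_{n\pm1}(\sigma_*)\geq1$, it follows from \eqref{taylor} that $\Theta^\chi_{n\pm1}$ do not vanish for $|w|\leq2\vartheta$.

For $m=n$, put $M:=1-\cB+\cB'\geq1$ and $Z:=M^{-1/2}(1-\cB)M^{-1/2}$. The matrix $Z$ is positive semidefinite and singular, because $\cB\geq0$ has norm $1$. By \eqref{taylor} and \eqref{twist},
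\[
(1+w)\,M^{-1/2}\big(1+\cA_n^\chi(\sigma_*+w)\big)M^{-1/2}=w+Z+E(w),
\]
where $E$ is holomorphic and $\|E(w)\|\ll\vartheta/n^2$. The matrix $Z$ has at most $n$ eigenvalues. Choose $\varrho\in[\vartheta,2\vartheta]$ at distance at least $\vartheta/(2n+2)$ from all of them. On the circle $|w|=\varrho$ one has $\|(w+Z)^{-1}E(w)\|\ll1/n$. Hence $\det(w+Z+tE(w))$ does not vanish on this circle for $0\leq t\leq1$, and its number of zeros inside is independent of $t$. For $t=0$ it vanishes at $w=0$. Thus $\Theta_n^\chi(\sigma_*+w)$ has a zero in $|w|<\varrho$ and none on $|w|=\varrho$.

\emph{Removing the twist.} The $\log p_j$ are linearly independent over $\Q$. By Kronecker's theorem there are real numbers $t_k$ such that $p_j^{-it_k}\to\chi(p_j)$ for all $j$. Since \eqref{Asum} converges absolutely, $\Theta_m(\sigma+it_k)\to\Theta_m^\chi(\sigma)$ uniformly on $|\sigma-\sigma_*|\leq\varrho$. For large $k$, Hurwitz's theorem gives a zero of $\Theta_n$ within $\varrho$ of $\sigma_*+it_k$, and $\Theta_{n-1}\Theta_{n+1}$ does not vanish there. This is the required point.
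\end{proof}

\end{document}
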